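\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entropy decay up to the closing of the spectral gap]
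{Entropy decay for interacting point particles up to the closing of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Glauber dynamics of point particles with a tempered, locally stable pair potential. We prove that the relative entropy decays exponentially, uniformly in the volume and in the boundary condition, if and only if the spectral gap is uniformly positive. For nonnegative potentials, the Dobrushin condition $z\eps<1$ of Dai Pra and Posta is replaced by $z\eps<e$, which is optimal among conditions on $z\eps$. For hard spheres the range of activities grows by a factor exponential in the dimension. For $z\eps\le 1/3$ the best rate of decay is exactly $1$.
\end{abstract}

\maketitle

\section{Introduction}

The method of Bakry and Emery \cite{BE} obtains rates of convergence to equilibrium from the second time derivative of the entropy. It was adapted to jump processes by means of Bochner identities, for the spectral gap in \cite{BCDP} and for the entropy in \cite{CDP}. The basic example in the continuum is the Glauber dynamics of a gas with activity $z$ and pair potential $\varphi$, in which we absorb the inverse temperature. For $\varphi\ge0$ and $\eps=\int(1-e^{-\varphi})$, Dai Pra and Posta \cite{DP} proved that the entropy has convex exponential decay at rate $1-z\eps$. Thus the {\em Entropy Inequality}, or modified logarithmic Sobolev inequality, holds uniformly in the volume and in the boundary condition when $z\eps<1$. The later approaches by couplings \cite{Con} and by non-local transport \cite{EHS} also work under conditions of Dobrushin type.

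The spectral gap, first studied in \cite{BCC}, is known to be positive in a much larger range. Let $-\delta$ be the infimum of the Fourier transform of $1-e^{-\varphi}$. Kondratiev, Kuna and Ohlerich \cite{KKO} proved that the gap is at least $1-z\delta$. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{G} deduced uniqueness and analyticity for $z\delta<1$ and exponentially decaying potentials, and showed that for hard spheres $\eps/\delta$ grows exponentially with the dimension. Kuchukova, Vempala and Zhang \cite{KVZ} derived a gap from bounds on the variance of linear statistics, reaching the uniqueness regime of Michelen and Perkins \cite{MP,MP2}, which contains $z\eps<e$. For the entropy, Chen and Wang \cite{CW} recently treated the ultra-log-concave measures on $\mathbb N^d$. These correspond to $\delta=0$; when $\delta>0$ their method gives the gap, but not the Entropy Inequality.

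In this paper we show that {\em the Entropy Inequality holds uniformly if and only if the spectral gap is uniformly positive} (Theorem \ref{th:main}). This is an analogue for continuous gases of the equivalences known for lattice spin systems \cite{SZ}. We assume only that $\varphi$ is tempered and locally stable. It may have an attractive part, in which case we know of no earlier entropy bound at any activity. For $\varphi\ge0$ we obtain explicit rates in the ranges $z\eps<e$ and $z\delta<1$, and we improve the rate of \cite{DP} to $\min\{1,\frac32(1-z\eps)\}$, which is exact for $z\eps\le1/3$ (Theorem \ref{th:explicit}). We also show that both inequalities persist strictly beyond $z=1/\delta$, so that the threshold of \cite{KKO,G}, when finite, is never sharp. Three examples delimit these results. The constant $e$ cannot be increased, the entropy rate admits no lower bound in terms of the gap alone, and the entropy need not be convex in time. We do not claim that our rates are optimal, except where they equal $1$, and we do not determine the range of convex decay.

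The proof combines Bochner identities with random thinning of the configuration. Thinning was introduced in this context by Chen, Feng, Yin and Zhang \cite{CFYZ} and by Chen and Eldan \cite{CE}, and it is used in \cite{KVZ,CW}. For discrete systems, the passage from variance to entropy usually requires a lower bound on the marginals \cite{CLV}, control of all external fields \cite{A1,CW}, or further stability estimates that are available in the tree uniqueness regime \cite{A2,CE}. The point here is that nothing beyond the gap has to be assumed. The variance bound extends by itself to slightly larger activities, and this small margin suffices to control arbitrary fields.

Section 2 develops these tools for a general pair interaction. Section 3 applies them to the continuous gas and to models on graphs. Three elementary inequalities are proved in the Appendix.

\section{Generalities}

\subsection{The dynamics and the Entropy Inequality}

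Let $X$ be $\R^d$ with the Lebesgue measure, or a countable set with the counting measure; in the second case ``bounded set'' means ``finite set''. A configuration $\eta$ is a locally finite counting measure on $X$. We write $\eta\pm x$ for the addition or removal of a particle, $|\eta|$ for the number of particles, and $\ip g\eta=\sum_{x\in\eta}g(x)$. Given a symmetric measurable $\varphi:X\times X\to(-\infty,+\infty]$, set
\[
k(x,y)=k_{xy}=e^{-\varphi(x,y)},\qquad q(x,y)=q_{xy}=1-k_{xy},\qquad k(x,\eta)=\prod_{y\in\eta}k_{xy}.
\]
A configuration is {\em allowed} if none of its pairs has $\varphi=+\infty$. We always assume temperedness and local stability:
\begin{itemize}
\item[{\bf (T)}] $0<\eps:=\sup_x\int|q_{xy}|\,dy<+\infty$;
\item[{\bf (LS)}] there is $B\ge0$ such that $\sum_{y\in\eta}\varphi^-(x,y)\le B$ whenever $\eta+x$ is allowed.
\end{itemize}
Thus $k(x,\eta)\le e^B$ for allowed $\eta$. For $\varphi\ge0$ we take $B=0$. Let $Q$ be the operator on $L^2(X)$ with kernel $q$, and let $\delta\in[0,\eps]$ be the least nonnegative number such that $Q\ge-\delta$.

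For $z>0$, let $\cF_z$ be the set of {\em activity functions} $\lambda=\theta\,k(\cdot,\tau)$, where $\tau$ is allowed and $\theta:X\to[0,z]$ is measurable with bounded support. If $\varphi\ge0$, these are simply the functions $0\le\lambda\le z$ with bounded support. The associated Gibbs measure is
\[
\pi(d\eta)=\pi_\lambda(d\eta)=\frac{e^{-H(\eta)}}{Z(\lambda)}\prod_{x\in\eta}\lambda(x)\,d\eta,\qquad d\eta=\sum_{n\ge0}\frac{dx_1\cdots dx_n}{n!},
\]
where $H(\eta)$ is the sum of $\varphi$ over the pairs in $\eta$. The dynamics lives on the configurations at which this density is positive. For such $\eta$ the birth rate
\[
r_x=r(x,\eta):=\lambda(x)k(x,\eta)
\]
belongs to $\cF_z$ as a function of $x$; in particular $r\le ze^B$. The intensity of $\pi$ is $\rho(x)=\rho_\lambda(x)=\pi[r_x]$. Directly from the definition, we have the Georgii--Nguyen--Zessin formula and a differentiation rule:
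\begin{gather}
\pi\Big[\sum_{x\in\eta}G(x,\eta-x)\Big]=\pi\Big[\int r_x\,G(x,\eta)\,dx\Big],\label{gnz}\\
\frac d{dt}\log Z(\lambda_t)=\int\dot\lambda_t(y)\,\pi_{\lambda_t}[k(y,\eta)]\,dy.\label{dlogZ}
\end{gather}
With $\nabla_xf(\eta)=f(\eta+x)-f(\eta)$, the generator and its Dirichlet form are
\[
\cL f(\eta)=\sum_{x\in\eta}[f(\eta-x)-f(\eta)]+\int r_x\nabla_xf\,dx,\qquad
\cE(f,g)=\pi\Big[\int r_x\nabla_xf\,\nabla_xg\,dx\Big].
\]
The total birth rate is bounded, so the process keeps returning to the empty configuration, and its semigroup $T_t$ is ergodic. Let $\cA$ be the set of measurable $f>0$ with $\log f$ bounded. This set is preserved by $T_t$, and $|\cL T_tf|\le C(1+|\eta|)$ for bounded $f$. Together with the exponential moments of $|\eta|$, these bounds justify the differentiations under the integral sign made below.

Put $\ent_\pi f=\pi[f\log f]-\pi[f]\log\pi[f]$, $\Phi(a|b)=a\log(a/b)-a+b$, and
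\[
J(f)=\pi\Big[\int r_x\,\Phi\big(f(\eta+x)\,|\,f(\eta)\big)\,dx\Big]\le\cE(f,\log f).
\]
We denote by $\alpha_z,\omega_z,\gamma_z,\chi_z$ the best constants such that, for all $\lambda\in\cF_z$, $f\in\cA$ and bounded $g$,
\begin{align}
\alpha_z\ent_\pi f&\le\cE(f,\log f),&\omega_z\ent_\pi f&\le J(f),\label{EI}\\
\gamma_z\var_\pi f&\le\cE(f,f),&\var_\pi\ip g\eta&\le\chi_z\int g^2\rho\,dx.\label{PI}
\end{align}
The first inequality in \eqref{EI} is the Entropy Inequality. By truncation it extends to unbounded $f$, and it is equivalent to $\ent_\pi T_tf\le e^{-\alpha_zt}\ent_\pi f$. The second is the stronger form proved by Wu \cite{Wu} for Poisson processes. We call $\chi_z$ the {\em susceptibility}; it is nondecreasing in $z$. We have
\begin{equation}\label{chain}
\omega_z\le\alpha_z\le2\gamma_z,\qquad\gamma_z\le1/\chi_z\le1.
\end{equation}
The last three bounds follow, in order, by linearizing around $f=1$, by taking $f=\ip g\eta$, and by letting $\lambda\to0$.

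\subsection{Bochner identities}

For $f\in\cA$ write
\[
a_x(\eta)=\frac{f(\eta+x)}{f(\eta)},\qquad a_x^y(\eta)=a_x(\eta+y).
\]
For a convex $C^2$ function $h$ on $(0,\infty)$ set $\psi(a)=ah'(a)-h(a)$, $D_h(a,b)=h(a)-h(b)-h'(b)(a-b)\ge0$, and
\[
I_h(f)=\pi\Big[f\int r_x\,h(a_x)\,dx\Big].
\]
The choice $h(a)=\ell(a):=(a-1)\log a$ gives $\cE(f,\log f)$, the functional differentiated in \cite{DP}. The choice $h=\Phi(\cdot|1)$ gives $J$. Such families of functionals were used for the $M/M/\infty$ queue in \cite{Cha}. Identity \eqref{boch2} below is taken from \cite{BCDP,KKO}.

\begin{proposition}\label{prop:bochner}
For $f\in\cA$,
\begin{multline}\label{boch1}
-\frac d{dt}I_h(T_tf)\Big|_{t=0}=\pi\Big[f\int r_x\,h'(a_x)(a_x-1)\,dx\Big]\\
+\pi\Big[f\iint r_xr_y\Big\{q_{xy}\psi(a_x)(a_y-1)+k_{xy}\big(a_yD_h(a_x^y,a_x)+D_h(a_x,a_x^y)\big)\Big\}dx\,dy\Big].
\end{multline}
For any $f$ with $|f|\le C(1+|\eta|)$,
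\begin{equation}\label{boch2}
\pi[(\cL f)^2]=\cE(f,f)+\pi\Big[\iint r_xr_y\big\{q_{xy}\nabla_xf\,\nabla_yf+k_{xy}(\nabla_x\nabla_yf)^2\big\}dx\,dy\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\cL^x$ be the generator with activity $\lambda k(x,\cdot)$, and $f^x=f(\cdot+x)$. Then
\[
(\cL f)(\eta+x)=\cL^xf^x-\nabla_xf,\qquad \cL f=\cL^xf+\int r_yq_{xy}\nabla_yf\,dy .
\]
Since $r_x\pi$ is proportional to $\pi_{\lambda k(x,\cdot)}$,
\begin{equation}\label{ibp}
\pi[r_x\,G\,\cL^xF]=-\pi\Big[\int r_xr_yk_{xy}\nabla_yG\,\nabla_yF\,dy\Big].
\end{equation}
The derivative of $I_h(T_tf)$ at $0$ equals $\pi\big[\int r_x\{h'(a_x)(\cL f)(\eta+x)-\psi(a_x)\cL f\}dx\big]$. Insert the two expressions for $\cL f$ and apply \eqref{ibp}. This gives \eqref{boch1}, because
\begin{align*}
\nabla_yh'(a_x)\,\nabla_yf^x-\nabla_y\psi(a_x)\,\nabla_yf
&=f\big[(h'(a_x^y)-h'(a_x))(a_x^ya_y-a_x)-(\psi(a_x^y)-\psi(a_x))(a_y-1)\big]\\
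&=f\big[a_yD_h(a_x^y,a_x)+D_h(a_x,a_x^y)\big].
\end{align*}
For \eqref{boch2}, use $\pi[(\cL f)^2]=-\cE(f,\cL f)$, the identity $\nabla_x\cL f=\cL^x\nabla_xf-\nabla_xf-\int r_yq_{xy}\nabla_yf\,dy$, and \eqref{ibp}.
\end{proof}

Suppose that $h\ge0$ and that \eqref{boch1} is at least $\kappa\,\cE(f,\log f)$ for all $f\in\cA$. Since $\frac d{dt}\ent_\pi T_tf=-\cE(T_tf,\log T_tf)$, integration in time gives
\begin{equation}\label{integrate}
\kappa\ent_\pi f\le I_h(f).
\end{equation}
In the same way, the bound $\pi[(\cL f)^2]\ge\kappa\,\cE(f,f)$ for bounded $f$ implies that the gap is at least $\kappa$. To estimate \eqref{boch1} we use the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:real}
For $a>1>b>0$,
\begin{gather}
\frac{(a-1)^2}a+\ell(b)\ge(1-b)(a-1+\log a),\label{real1}\\
\ell(a)+\ell(b)\ge2(a-1)(1-b).\label{real2}
\end{gather}
Moreover, for every $E>0$ there is $K=K(E)>0$ such that, for all such $a,b$,
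\begin{equation}\label{real3}
E\big[(1-b)(a-1+\log a)+(a-1)(1-b-\log b)\big]\le K\big(\ell(a)+\ell(b)\big)+\frac{(1-b)^2}b.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:pert}
\begin{enumerate}
\item[(a)] There is $c_B>0$, depending only on $B$, such that $\omega_z\ge1/2$ whenever $z\eps\le c_B$.
\item[(b)] If $\delta=0$, then $\omega_z\ge1$ for all $z$.
\item[(c)] If $\varphi\ge0$, then $\alpha_z\ge\min\{1,\frac32(1-z\eps)\}$.
\item[(d)] If $\varphi\ge0$, then $\cE(T_tf,\log T_tf)\le e^{K(z\eps)t}\cE(f,\log f)$ for all $\lambda\in\cF_z$ and $f\in\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) and (b) take $h=\Phi(\cdot|1)$. Then $\psi(a)=a-1$, $D_h=\Phi$, and the first term of \eqref{boch1} is $\cE(f,\log f)$. The expression in braces is at least
\[
\Theta:=q_{xy}(a_x-1)(a_y-1)+k_{xy}\,a_y\,\Phi(a_x^y|a_x).
\]
If $Q\ge0$ then $\iint r_xr_y\Theta\ge0$, and \eqref{integrate} gives (b).

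For (a), choose $\vartheta\in(0,1)$ with $\Phi(\vartheta|1)\ge1-e^{-B}$, and then $A\ge e$ with $\vartheta A\ge2$ and $\vartheta\log(\vartheta A)\ge8B$. We claim that
\begin{equation}\label{Theta}
\Theta\ge-A|q_{xy}|\big(\ell(a_x)+\ell(a_y)\big)-\frac{2}{\vartheta\log(\vartheta A)}\,\varphi^-(x,y)\,k_{xy}\,a_y\,\ell(a_x^y).
\end{equation}
We have $(a-1)^2\le A\ell(a)$ for $a\le A$, and $a-1\le\ell(a)$ for $a>A$. Hence $|a_x-1||a_y-1|\le A(\ell(a_x)+\ell(a_y))$ unless both $a_x$ and $a_y$ exceed $A$. If they do, and $k_{xy}\le1$, then $\Theta\ge0$. If they do, and $k_{xy}>1$, then
\[
\Theta\ge k_{xy}a_xa_y\big[\Phi(a_x^y/a_x\,|\,1)-(1-1/k_{xy})\big].
\]
This is nonnegative when $a_x^y\le\vartheta a_x$, because $k_{xy}\le e^B$. Otherwise it is at least $-k_{xy}a_xa_y\varphi^-(x,y)$, and $\vartheta a_x<a_x^y\le2\ell(a_x^y)/\log(\vartheta A)$, because $a_x^y>\vartheta A\ge2$. This proves \eqref{Theta}. Now \eqref{gnz} in the variable $y$ and {\bf (LS)} give
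\[
\pi\Big[f\iint r_xr_y\,\varphi^-(x,y)k_{xy}a_y\ell(a_x^y)\,dx\,dy\Big]
=\pi\Big[f\int r_x\ell(a_x)\sum_{y\in\eta}\varphi^-(x,y)\,dx\Big]\le B\,\cE(f,\log f).
\]
So \eqref{boch1} is at least $(\frac34-2Aze^B\eps)\,\cE(f,\log f)$, and (a) holds with $c_B=1/(8Ae^B)$.

Now let $\varphi\ge0$ and $E=z\eps$. Suppose that $\psi(a)$ has the sign of $a-1$, and that a function $G\ge0$ satisfies
\begin{equation}\label{sym}
E\big[\psi(a)(1-b)+\psi(b)(1-a)\big]\le G(a)+G(b)\qquad\text{for }a>1>b.
\end{equation}
Then the same inequality holds for all $a,b>0$. Symmetrizing in $x,y$ and using $\int r_yq_{xy}dy\le E$, we see that \eqref{boch1} is at least $\pi\big[f\int r_x\{h'(a_x)(a_x-1)-G(a_x)\}dx\big]$.

For (c), let $E<1$ and $\kappa=\min\{1,\frac32(1-E)\}$. Take $h=\ell$ on $[1,\infty)$ and $h=2\Phi(\cdot|1)$ on $(0,1]$. This function is convex and $C^2$, and $0\le h\le\ell$. For $a>1>b$ we have $\psi(a)=a-1+\log a$ and $\psi(b)=2(b-1)$. With $G(a)=h'(a)(a-1)-\kappa\ell(a)\ge0$, inequalities \eqref{real1} and \eqref{real2} give
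\[
G(a)+G(b)=(1-\kappa)\big(\ell(a)+\ell(b)\big)+\frac{(a-1)^2}a+\ell(b)\ge(1-b)\big[(3-2\kappa)(a-1)+\log a\big].
\]
Since $3-2\kappa\ge3E$ and $E<1$, this implies \eqref{sym}. By \eqref{integrate}, $\kappa\ent_\pi f\le I_h(f)\le\cE(f,\log f)$.

For (d), take $h=\ell$ and $G(a)=K\ell(a)+(a-1)^2/a$. Then \eqref{sym} follows from \eqref{real3}, and \eqref{boch1} is at least $(1-K)\cE(f,\log f)$.
\end{proof}

\subsection{Thinning and susceptibility}

Let $F(u)=u\log u$ and $f\in\cA$, or let $F(u)=u^2$ and $f$ be a linear statistic $\ip g\eta$, up to a constant, with $g$ bounded. For a Gibbs measure $\mu$ with birth rates $r$ and intensity $\rho$, set
\[
\bar f(x)=\frac{\mu[r_xf(\eta+x)]}{\rho(x)},\qquad \cD_\mu(f)=\int D_F\big(\bar f(x),\mu[f]\big)\rho(x)\,dx,
\]
with $\bar f=\mu[f]$ where $\rho=0$. By \eqref{gnz}, for bounded $v$,
\begin{equation}\label{palm}
\mu[f\ip v\eta]=\int v\,\bar f\rho\,dx.
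\end{equation}

Fix $\lambda\in\cF_z$. Sample $\eta$ from $\pi_\lambda$, delete each particle independently with probability $s$, and call $\xi$ the remaining configuration. Given $\xi$, the deleted particles have the Gibbs law $\mu$ with activity $s\,r(\cdot,\xi)\in\cF_{sz}$. With $f_\xi=f(\xi+\cdot)$, define
\[
V(s)=\mathbb E\big[\mu[F(f_\xi)]-F(\mu[f_\xi])\big].
\]
Thus $V(0)=0$, and $V(1)$ is the entropy or the variance of $f$. The next identity is the form for point processes of the dissipation identities in \cite{CE,KVZ,CW}.

\begin{lemma}\label{lem:thin}
We have $V\in C^1[0,1]$ and $sV'(s)=\mathbb E[\cD_\mu(f_\xi)]$. In the case of the entropy, $V'(0)=J(f)$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $\pi_\lambda$. For a function $G$ put $G_s(\xi)=\int s^{|\zeta|}G(\xi+\zeta)\,d\zeta$, so that $\partial_sG_s(\xi)=\int G_s(\xi+x)\,dx$. The law of $\xi$ has density $(1-s)^{|\xi|}p_s(\xi)$, and $\mu[f_\xi]=u_s(\xi):=(fp)_s(\xi)/p_s(\xi)$. Therefore
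\[
V(s)=\pi[F(f)]-\int(1-s)^{|\xi|}p_sF(u_s)\,d\xi.
\]
We differentiate, using $\int|\xi|G(\xi)\,d\xi=\iint G(\xi+x)\,dx\,d\xi$ and
\[
\partial_s[p_sF(u_s)]=\int p_s(\xi+x)\big[F(u_s)+F'(u_s)\nabla_xu_s\big]dx.
\]
The result is
\[
V'(s)=\iint(1-s)^{|\xi|}p_s(\xi+x)\,D_F\big(u_s(\xi+x),u_s(\xi)\big)\,dx\,d\xi.
\]
All the integrals are dominated, since $p(\eta)\le C^{|\eta|}$ and $|u_s(\xi)|\le C(1+|\xi|)$. Finally, the intensity of $\mu$ is $s\,p_s(\xi+x)/p_s(\xi)$, and $\overline{f_\xi}(x)=u_s(\xi+x)$.
\end{proof}

Our first use of this lemma is a trickle-down argument, in the spirit of \cite{AKV,CCCYZ}.

\begin{proposition}\label{prop:open}
For $z<z'$,
\begin{equation}\label{riccati}
1-\frac1{\chi_{z'}}\le\frac{z'}z\Big(1-\frac1{\chi_z}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Fix a bounded set $\Lambda$ of positive measure, and let $\chi(t)\ge1$ be defined as $\chi_t$, but using only activities supported in $\Lambda$. By $\ip g\eta^2\le|\eta|\ip{g^2}\eta$ and \eqref{gnz}, we have $\chi(t)\le1+te^B|\Lambda|<\infty$.

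Take $F(u)=u^2$ and a Gibbs measure $\mu$ in $\Lambda$ with activity in $\cF_t$. With $v=\bar f-\mu[f]$, \eqref{palm} gives
\[
\cD_\mu(f)=\int v^2\rho\,dx=\cov_\mu(f,\ip v\eta)\le\big(\chi(t)\,\cD_\mu(f)\var_\mu f\big)^{1/2},
\]
so $\cD_\mu(f)\le\chi(t)\var_\mu f$. Hence, for $\lambda\in\cF_{z'}$ supported in $\Lambda$ and $f=\ip g\eta$, Lemma \ref{lem:thin} yields $sV'(s)\le\chi(sz')V(s)$. Moreover $V(s)\le\chi(sz')\,s\int g^2\rho_\lambda\,dx$, because the deleted particles have intensity $s\rho_\lambda$. Integrating from $s=z/z'$ to $1$ we get
\[
\chi(z')\le Y(z'):=\chi(z)\exp\int_z^{z'}(\chi(t)-1)\frac{dt}t .
\]
This holds for every $z'\ge z$, so $tY'(t)\le Y(t)(Y(t)-1)$ almost everywhere. In other words, $(1-1/Y(t))/t$ is nonincreasing. This proves \eqref{riccati} for $\chi(\cdot)$, and we take the supremum over $\Lambda$.
\end{proof}

\subsection{From the susceptibility to the entropy}

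From now on $F(u)=u\log u$, so that $D_F=\Phi$. Put $R_z=B+ze^B\eps$. The first step of the next proof is the concavity argument of \cite{A1,A2}. The second step removes the restriction on the field.

\begin{proposition}\label{prop:stab}
Let $z<z'$, and let $C<\infty$ satisfy
\begin{equation}\label{Ccond}
C\ge\chi_{z'},\qquad(C-1)\log(z'/z)\ge R_z.
\end{equation}
Then $\cD_\pi(f)\le C\ent_\pi f$ for all $\lambda\in\cF_z$ and $f\in\cA$.
\end{proposition}

\begin{proof}
For bounded $g$ let $P(g)=\log\pi[e^{\ip g\eta}]=\log Z(\lambda e^g)-\log Z(\lambda)$. It suffices to show that
\begin{equation}\label{laplace}
P(g)\le\frac1C\int(e^{Cg}-1)\rho\,dx .
\end{equation}
Indeed, assume $\pi[f]=1$ and take $g=C^{-1}\log\bar f$. The variational formula for the entropy and \eqref{palm} then give $\ent_\pi f\ge\int g\bar f\rho\,dx-P(g)\ge C^{-1}\cD_\pi(f)$.

{\em Step 1.} Suppose that $g\le g_*:=\log(z'/z)$. For $t\in[0,1]$ set $g_t=C^{-1}\log(1+t(e^{Cg}-1))$. Then $g_t\le g_*$, so the activity $\lambda e^{g_t}$ is in $\cF_{z'}$; call $\pi_t$ its Gibbs measure. Since $\ddot g_t=-C\dot g_t^2$,
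\[
\frac{d^2}{dt^2}P(g_t)=\var_{\pi_t}\ip{\dot g_t}\eta-C\,\pi_t[\ip{\dot g_t^2}\eta]\le0.
\]
So $P(g)$ is at most the derivative of $P(g_t)$ at $t=0$, which is the right side of \eqref{laplace}.

{\em Step 2.} Apply \eqref{dlogZ} along the path $\lambda(1-tq^+(x,\cdot))$, and use $r\le ze^B$. We obtain
\[
\pi[k(x,\eta)]\ge\frac{Z\big(\lambda(1-q^+(x,\cdot))\big)}{Z(\lambda)}\ge e^{-ze^B\eps}.
\]
Thus $e^B\lambda\le e^{R_z}\rho\le e^{(C-1)g_*}\rho$. For an arbitrary bounded $g$, \eqref{dlogZ} now gives
\[
P(g)-P(g\wedge g_*)\le e^B\int(e^g-e^{g_*})^+\lambda\,dx\le\frac1C\int(e^{Cg}-e^{Cg_*})^+\rho\,dx,
\]
where we used $e^{(C-1)g_*}e^u\le e^{Cu}$ for $u\ge g_*$. Adding the bound of Step 1 for $g\wedge g_*$ proves \eqref{laplace}.
\end{proof}

Suppose that $C(t)$ is a continuous function such that, for every $t\in(0,z]$, the number $C(t)$ satisfies \eqref{Ccond} at activity $t$, for some $t'>t$. Lemma \ref{lem:thin} gives $sV'(s)\le C(sz)V(s)$. The birth rates of $\mu$ are $s\,r(x,\xi+\cdot)$, so $V(s)\le sJ(f)/\omega_{sz}$. Also $V(s)/s\to J(f)$ as $s\to0$. Integrating the differential inequality, we find that for $0<z_0\le z$
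\begin{equation}\label{anneal}
\omega_z\ge\omega_{z_0}\exp\Big(-\int_{z_0}^z(C(t)-1)\frac{dt}t\Big),\qquad
\omega_z\ge\exp\Big(-\int_0^z(C(t)-1)\frac{dt}t\Big).
\end{equation}

\begin{theorem}\label{th:general}
There is $z_*\in(0,+\infty]$ such that $\omega_z$, $\alpha_z$, $\gamma_z$ and $1/\chi_z$ are all positive for $z<z_*$, and all vanish for $z\ge z_*$. For $z<z_*$,
\begin{equation}\label{general}
\omega_z\ge\frac12\Big(1+\frac{z\eps}{c_B}\Big)^{-2(1+R_z)\chi_z},\qquad \gamma_z\le\frac1{\chi_z}\le1-\frac z{z_*}.
\end{equation}
\end{theorem}

\begin{proof}
Let $z_*=\sup\{z:\chi_z<\infty\}$, which is positive by Proposition \ref{prop:pert}(a) and \eqref{chain}. If $\chi_z<\infty$, then \eqref{riccati} shows that $z_*\ge z/(1-1/\chi_z)>z$. This gives the second part of \eqref{general}. It also shows that $\chi_z=\infty$ for $z\ge z_*$, and then all the constants vanish by \eqref{chain}.

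Let $z<z_*$ and $z'=z/(1-\frac1{2\chi_z})$. By \eqref{riccati}, $\chi_{z'}\le2\chi_z$. For $t\le z$ we have $\log(z'/t)\ge1/(2\chi_z)$. Hence the constant function $C(t)=1+2(1+R_z)\chi_z$ satisfies \eqref{Ccond} with $t'=z'$. Apply the first bound in \eqref{anneal} with $z_0=\min\{z,c_B/\eps\}$, and Proposition \ref{prop:pert}(a).
\end{proof}

\subsection{Nonnegative potentials}

We now estimate $z_*$ when $\varphi\ge0$. The proof of the first bound uses a variant of the recursion of Michelen and Perkins \cite{MP}, with their square root change of variables; see also \cite{KVZ}.

\begin{proposition}\label{prop:e}
If $\varphi\ge0$ and $E=z\eps<e$, then $\chi_z\le1+E/(1-\sqrt{E/e})$.
\end{proposition}

\begin{proof}
Define $m_\lambda(x)=-\log\pi_\lambda[k(x,\eta)]=\log Z(\lambda)-\log Z(\lambda k(x,\cdot))$. With $\lambda_t=\lambda(1-tq(x,\cdot))$, formula \eqref{dlogZ} gives
\begin{equation}\label{recursion}
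m_\lambda(x)=\int_0^1\!\!\int q_{xy}\,\lambda(y)\,e^{-m_{\lambda_t}(y)}\,dy\,dt\in[0,E].
\end{equation}
Fix a bounded set $\Lambda$ and a function $|g|\le1$. For $\lambda\le z\ind_\Lambda$ let
\[
\dot m_\lambda(x)=\frac d{du}m_{\lambda e^{ug}}(x)\Big|_{u=0}=\int g\,(\rho_\lambda-\rho_{\lambda k(x,\cdot)})\,dy,
\]
so that $|\dot m_\lambda|\le z|\Lambda|$. Differentiating \eqref{recursion},
\[
\dot m_\lambda(x)=\int_0^1\!\!\int q_{xy}\,\lambda(y)\,e^{-m_{\lambda_t}(y)}\big(g(y)-\dot m_{\lambda_t}(y)\big)\,dy\,dt.
\]
In particular $|\dot m_\lambda|\le(1+z|\Lambda|)m_\lambda$. So there is a least $M<\infty$ such that $|\dot m_\lambda(x)|\le M\sqrt{m_\lambda(x)}$ for all $x$ and all $\lambda\le z\ind_\Lambda$. By the Cauchy--Schwarz inequality, \eqref{recursion} and $me^{-m}\le1/e$,
\[
|\dot m_\lambda(x)|\le m_\lambda(x)+M\sqrt{m_\lambda(x)}\sqrt{E/e}.
\]
Thus $M\le\sqrt E+M\sqrt{E/e}$, and $|\dot m_\lambda|\le M':=E/(1-\sqrt{E/e})$. The kernel
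\[
U(x,y)=\rho_\lambda(x)\big(\rho_{\lambda k(x,\cdot)}(y)-\rho_\lambda(y)\big)=k_{xy}\pi[r_xr_y]-\rho(x)\rho(y)
\]
is symmetric. Since $g$ was arbitrary, $\int|U(x,y)|dy\le M'\rho(x)$. By \eqref{gnz}, for every bounded $v$,
\[
\var_\pi\ip v\eta=\int v^2\rho\,dx+\iint v(x)v(y)U(x,y)\,dx\,dy\le(1+M')\int v^2\rho\,dx.\qedhere
\]
\end{proof}

Dropping the second differences in \eqref{boch2} gives the bound of \cite{KKO}:
\begin{equation}\label{kko}
\gamma_z\ge1-z\delta.
\end{equation}
If we keep them, the gap remains open at the point where this bound vanishes.

\begin{proposition}\label{prop:beyond}
If $\varphi\ge0$ and $\delta>0$, then $\gamma_{1/\delta}\ge(1+13\eps^2/\delta^2)^{-1}$.
\end{proposition}

\begin{proof}
Multiply the reference measure by $z=1/\delta$. We may then assume $z=\delta=1$ and $\eps\ge1$, so that $r\le1$ and the operator $S=Q+1$ satisfies $0\le S\le2\eps$. For bounded $f$ put $g_x=\nabla_xf$ and $v_x=r_xg_x$. By \eqref{boch2}, $\pi[(\cL f)^2]=N_1+N_2+N_3$, where
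\[
N_1=\pi\Big[\iint r_xr_yk_{xy}(\nabla_x\nabla_yf)^2\Big],\qquad N_2=\pi[(v,Sv)_{L^2}],\qquad N_3=\pi\Big[\int r_x(1-r_x)g_x^2\Big].
\]
Let $v^y$ denote $v$ evaluated at $\eta+y$. Then $v^y_u=v_u-q_{uy}v_u+w^y_u$, with $w_u^y=r_uk_{uy}\nabla_u\nabla_yf$. Apply $Q$ and evaluate at $x$. Setting $\Sigma_{xy}=\int q_{xu}q_{uy}v_u\,du$, we obtain
\begin{equation}\label{five}
\Sigma_{xy}+g_x=(Sv)_x-(Sv^y)_x+(Qw^y)_x+(1-r_x)g_x+v_x^y.
\end{equation}
We estimate the five terms in the seminorm $\|G\|_*^2=\pi[\iint r_xr_yq_{xy}G^2\,dx\,dy]$. From $r,q\le1$, $\|Q\|\le\eps$ and $S^2\le2\eps S$,
\[
\|(Sv)_x\|_*^2\le2\eps^2N_2,\qquad\|(Qw^y)_x\|_*^2\le\eps^2N_1,\qquad\|(1-r_x)g_x\|_*^2\le\eps N_3.
\]
Next, $\sum_{y\in\eta}q_{xy}k(x,\eta-y)\le1-k(x,\eta)$, since these are the probabilities that exactly one, and at least one, of some independent events occur. So, by \eqref{gnz}, for any $G(x,\eta)$,
\[
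\|G(x,\eta+y)\|_*^2=\pi\Big[\int G(x,\eta)^2\sum_{y\in\eta}q_{xy}\,r(x,\eta-y)\,dx\Big]\le\pi\Big[\int G(x,\eta)^2(1-r_x)\,dx\Big].
\]
This gives $\|(Sv^y)_x\|_*^2\le2\eps N_2$ and $\|v^y_x\|_*^2\le N_3$. Inserting these bounds in \eqref{five},
\[
\|\Sigma_{xy}+g_x\|_*^2\le\eps^2\big(\sqrt{N_1}+2\sqrt{2N_2}+2\sqrt{N_3}\big)^2\le13\eps^2\,\pi[(\cL f)^2].
\]
Both $\Sigma_{xy}$ and the seminorm are symmetric in $x,y$. Hence $\|g_x-g_y\|_*\le2\|\Sigma_{xy}+g_x\|_*$. Finally, \eqref{boch2} and $-g_xg_y\le\frac14(g_x-g_y)^2$ yield
\[
\cE(f,f)\le\pi[(\cL f)^2]+\tfrac14\|g_x-g_y\|_*^2\le(1+13\eps^2)\,\pi[(\cL f)^2].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $\varphi\ge0$ and $\delta>0$. Then
\begin{equation}\label{zstar}
z_*\ge\max\Big\{\frac e\eps,\ \frac1\delta\Big(1+\frac{\delta^2}{13\eps^2}\Big)\Big\},
\end{equation}
and
\begin{equation}\label{rates}
\omega_z\ge\Big(1-\frac{z\eps}e\Big)^{3e}\quad\text{if }z\eps<e,\qquad\quad\omega_z\ge(1-z\delta)^{1+\eps/\delta}\quad\text{if }z\delta<1.
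\end{equation}
\end{corollary}

\begin{proof}
The bound \eqref{zstar} follows from Propositions \ref{prop:e} and \ref{prop:beyond}, together with $\gamma_z\le1-z/z_*$. By Proposition \ref{prop:e} and \eqref{kko}, the inequality
\[
\chi_{uz_c}\le1+\frac{au}{1-u},\qquad0<u<1,
\]
holds for $(z_c,a)=(e/\eps,2e)$ and for $(z_c,a)=(1/\delta,1)$. Put $b=z_c\eps$. Given $t=uz_c$, choose $t'=u'z_c$ with $\frac{u'}{1-u'}=\frac{a+b}a\,\frac u{1-u}$. Then $\log(t'/t)\ge1-u/u'=\frac b{a+b}(1-u)$. Since $R_t=bu$, the function $C(t)=1+(a+b)u/(1-u)$ satisfies \eqref{Ccond}. The second bound in \eqref{anneal} gives $\omega_z\ge(1-z/z_c)^{a+b}$.
\end{proof}

\section{Examples}

\subsection{Glauber dynamics of a continuous gas}

Let $X=\R^d$ and $\varphi(x,y)=\varphi(x-y)$, with $\varphi$ even. Then $\delta=-\inf\hat q$, where $\hat q$ is the Fourier transform of $1-e^{-\varphi}$. Given a bounded Borel set $\Lambda$ and an allowed boundary condition $\tau$ outside $\Lambda$, the Gibbs measure at activity $z$ corresponds to $\lambda=z\ind_\Lambda k(\cdot,\tau)$. For $\varphi\ge0$ this is the model of \cite[Section 3.1]{DP}. Let $\alpha(z)$ and $\gamma(z)$ be the infima, over all $\Lambda$ and $\tau$, of the best constant in the Entropy Inequality and of the spectral gap.

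\begin{lemma}\label{lem:homog}
We have $\alpha(z)=\alpha_z$ and $\gamma(z)=\gamma_z$.
\end{lemma}

\begin{proof}
Let $\lambda=\theta k(\cdot,\tau)\in\cF_z$. Divide a cube containing the support of $\theta$ into $n^d$ equal cubes. In each small cube $A$ choose a Borel set of volume $z^{-1}\int_A\theta$ that avoids $\tau$, and let $\Lambda_n$ be the union of these sets. Then $z\ind_{\Lambda_n}\to\theta$ weakly-$*$ in $L^\infty$, and the same holds for each tensor power. By dominated convergence in the series defining $\pi$, the expectation of any fixed measurable function bounded by $C^{1+|\eta|}$ converges to its value under $\pi_\lambda$. By \eqref{gnz},
\[
\cE(f,g)=\pi\Big[\sum_{x\in\eta}\nabla_xf(\eta-x)\nabla_xg(\eta-x)\Big]
\]
is such an expectation. So both inequalities pass to the limit, which gives $\alpha_z\ge\alpha(z)$ and $\gamma_z\ge\gamma(z)$. The reverse bounds are obvious.
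\end{proof}

Lemma \ref{lem:homog}, Theorem \ref{th:general} and \eqref{chain} give our main result.

\begin{theorem}\label{th:main}
Let $\varphi$ satisfy {\bf (T)} and {\bf (LS)}. There is $z_*\in(0,+\infty]$ such that
\[
\alpha(z)>0\iff\gamma(z)>0\iff z<z_*.
\]
For $z<z_*$,
\[
\frac12\Big(1+\frac{z\eps}{c_B}\Big)^{-2(1+B+ze^B\eps)/\gamma(z)}\le\alpha(z)\le2\gamma(z)\le2\Big(1-\frac z{z_*}\Big),
\]
where $c_B>0$ depends only on $B$. Thus the entropy decays exponentially, uniformly in $\Lambda$ and $\tau$, at precisely those activities where the gap is uniformly positive.
\end{theorem}

\begin{theorem}\label{th:explicit}
Let $\varphi\ge0$ satisfy {\bf (T)}. If $\delta=0$, then $\alpha(z)=1$ for all $z$. If $\delta>0$, then $z_*$ satisfies \eqref{zstar}, and
\begin{align*}
\alpha(z)&=1&&\text{if }z\eps\le1/3,\\
\alpha(z)&\ge\tfrac32(1-z\eps)&&\text{if }1/3\le z\eps<1,\\
\alpha(z)&\ge(1-z\eps/e)^{3e}&&\text{if }z\eps<e,\\
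\alpha(z)&\ge(1-z\delta)^{1+\eps/\delta}&&\text{if }z\delta<1.
\end{align*}
Moreover, for every $z<z_*$ there is $C$, independent of $\Lambda$ and $\tau$, such that for all $f\in\cA$
\begin{equation}\label{production}
\cE(T_tf,\log T_tf)\le Ce^{-\alpha(z)t}\,\cE(f,\log f).
\end{equation}
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition \ref{prop:pert}(b),(c) and Corollary \ref{cor:explicit}. To see that $\alpha(z)\le1$, take $f=1+M\ind\{\eta(A)\ge1\}$ with $A\subset\Lambda$, and let $p=\pi(\eta(A)\ge1)$. Then
\[
\cE(f,\log f)\le pM\log(1+M),\qquad\ent_\pi f=p(1+M)\log(1+M)-(1+pM)\log(1+pM).
\]
Now let $|A|\to0$, and then $M\to\infty$.

For \eqref{production}, write $I(t)=\cE(T_tf,\log T_tf)$ and $\alpha=\alpha(z)$. By Proposition \ref{prop:pert}(d), $I(t)\le e^KI(0)$ for $t\le1$, while for $t\ge1$
\[
I(t)\le e^K\int_{t-1}^tI(s)\,ds\le e^K\ent_\pi T_{t-1}f\le\frac{e^{K+1}}\alpha\,e^{-\alpha t}I(0).\qedhere
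\]
\end{proof}

\begin{remark}
For hard spheres, $\eps/\delta$ is about $7.56$ when $d=2$, about $11.60$ when $d=3$, and $(e/2+o(1))^{d/2}$ as $d\to\infty$; see \cite{G}. The range of activities in \cite{DP} is therefore multiplied by at least these factors. The case $\delta=0$ is the continuum counterpart of the theorem of Chen and Wang \cite{CW}, with a different proof.
\end{remark}

\begin{remark}
The point mass at the empty configuration has relative entropy $\log Z\le ze^B|\Lambda|$. By Pinsker's inequality, for $z<z_*$ the process started there mixes in time $O(\log|\Lambda|)$. The bound obtained from the gap in \cite{KVZ} is $O(|\Lambda|)$.
\end{remark}

\subsection{Optimality}

The following examples, all with $\varphi\ge0$, show that three features of the theorems above cannot be improved.

\begin{proposition}\label{prop:limits}
In any dimension:
\begin{enumerate}
\item[(a)] If $E<e$ and $We^W=E$, the infimum of $\gamma(z)$ over all $(\varphi,z)$ with $z\eps=E$ is at most $1-W$. If $E\ge e$, the infima of $\gamma(z)$ and of $\alpha(z)$ are zero.
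\item[(b)] There are pairs $(\varphi,z)$ with $\gamma(z)\ge1/2$ and $\alpha(z)$ arbitrarily small.
\item[(c)] If $1-e^{-\varphi(x)}=e^{-|x|^2}$, then $\alpha(z)=1$ for all $z$. However, for large $z$ there are $\Lambda$ and $f\in\cA$ such that $t\mapsto\ent_\pi T_tf$ is not convex. In particular one cannot take $C=1$ in \eqref{production}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $E<e$ and $\kappa<1$. Choose a bounded even probability density $q_0$, supported in the unit ball, and a frequency $p\ne0$ with $\hat q_0(p)\le-\kappa$. It suffices to concentrate $q_0$ near two points $\pm x_0$ with $\cos(p\cdot x_0)=-1$. Take $q=\iota q_0$ and $z=E/\iota$, with $\iota$ small. Define
\[
l_0=0,\qquad u_0=E,\qquad l_{j+1}=Ee^{-u_j},\qquad u_{j+1}=Ee^{-l_j}.
\]
Both sequences tend to $W$, since $y\mapsto\sqrt Ee^{-y^2/2}$ has Lipschitz constant $\sqrt{E/e}<1$. Induction on $j$ in \eqref{recursion} shows the following. If $\lambda\le z$, and $\lambda\ge z(1-c\iota)$ within distance $j$ of $x$, then
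\[
l_j-O(\iota)\le m_\lambda(x)\le u_j+O(\iota),
\]
with constants depending only on $j$, $c$ and $q_0$. Take $\lambda=z\ind_\Lambda$, with $\Lambda$ a cube of side $L$. For $x,y\in\Lambda$,
\[
\rho(x)=ze^{-m_\lambda(x)},\qquad\pi[r_xr_y]=z^2e^{-m_\lambda(x)-m_{\lambda k(x,\cdot)}(y)}.
\]
For $f=\ip g\eta$ with $g(x)=\cos(p\cdot x)$, identity \eqref{boch2} gives
\[
\gamma(z)\le\frac{\pi[(\cL f)^2]}{\cE(f,f)}=1+\frac{\iint q_{xy}\,g(x)g(y)\,\pi[r_xr_y]\,dx\,dy}{\int g^2\rho\,dx}.
\]
Let $\iota\to0$, then $L\to\infty$, then $j\to\infty$. Points within distance $j$ of the boundary are negligible, because $0\le m\le E$. The right side tends to $1+Ee^{-W}\hat q_0(p)\le1-\kappa W$, which proves the first claim. The second follows because $W\to1$ as $E\uparrow e$, while $\gamma(z)=\gamma_z$ is nonincreasing in $z$.

(b) Take $q(x)=e^{-\iota|x|^2}\ind\{|x|>2\}$. Then $\delta$ is at most the volume $v$ of a ball of radius $2$. For $z=1/(2v)$, \eqref{kko} gives $\gamma(z)\ge1/2$. Let $\Lambda=A\cup A'$, where $A$ is the unit ball and $A'$ is a bounded set at distance more than $2$ from $A$. As $\iota\to0$, the Gibbs measure converges to one in which the particles in $A$ do not interact with each other and exclude those in $A'$. For this limit, $n=\eta(A)$ has the law
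\[
\pi(0)=\frac{Z'}Z,\qquad\pi(n)=\frac{c^n}{n!\,Z}\quad(n\ge1),
\]
where $c=z|A|$ and $Z\ge Z'\ge1+z|A'|$. Fix $\kappa\ge c$, and let $f=f(n)$ be the density under which $n$ is Poisson with mean $\kappa$. Then $f(1)/f(0)=Z'\kappa/c$, and $f(n)/f(n-1)=\kappa/c$ for $n\ge2$. Hence
\[
\cE(f,\log f)\le\kappa\log(\kappa/c)+\kappa e^{-\kappa}\log Z',\qquad\ent_\pi f\ge(1-e^{-\kappa})\log Z'-\kappa .
\]
For this fixed $f$, both functionals are continuous at $\iota=0$ by dominated convergence. Letting $\iota\to0$ and then $|A'|\to\infty$, we get $\limsup\alpha(z)\le\kappa/(e^\kappa-1)$, and $\kappa$ is arbitrarily large.

(c) Here $\delta=0$. Let $\Lambda$ be a ball with $z|\Lambda|=N$. Let $a(x)$ equal $2$ on one half of $\Lambda$ and $1/4$ on the other half. Set $f(\eta)=a(x)$ if $\eta=\{x\}$, and $f(\eta)=1$ if $|\eta|\ne1$. As $z\to\infty$ with $N$ fixed, $k\to0$ uniformly on $\Lambda\times\Lambda$, so only $\eta=\emptyset$ contributes to the limit of \eqref{boch1}. With $h=\ell$, the second derivative of the entropy at $t=0$ therefore tends to
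\[
\frac1{1+N}\Big(N\,\big\langle\ell'(a)(a-1)\big\rangle+N^2\,\langle a-1+\log a\rangle\,\langle a-1\rangle\Big),
\]
where the brackets denote averages over $\Lambda$. Since $\langle a-1\rangle=\frac18$ and $\langle\log a\rangle=-\frac12\log2$, this is negative for large $N$.
\end{proof}

\subsection{Birth and death processes on graphs}

The interacting birth and death processes of \cite[Section 3.2]{DP} correspond to $X=\Z^d$ and $\varphi\ge0$. Proposition \ref{prop:pert}, Theorem \ref{th:general} and Corollary \ref{cor:explicit} apply to them as stated. Lemma \ref{lem:homog} has no analogue here, so in the equivalence the gap must be uniform over all site-dependent activities bounded by $z$.

For the hardcore model on a finite graph, $q_{xy}=1$ if $x=y$ or $x\sim y$, and $q_{xy}=0$ otherwise. If the maximum degree is $\Delta\ge1$ and the least eigenvalue of the adjacency matrix is $-\sigma$, then $\eps=\Delta+1$ and $\delta=\sigma-1$. In the tree uniqueness regime the Entropy Inequality is known \cite{CLV,A2,CE}, and for $z(\sigma-1)<1$ the gap is bounded in \cite{CCCYZ}. In the latter range, for $\sigma>1$, \eqref{rates} gives Wu's inequality with
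\[
\omega_z\ge\big(1-z(\sigma-1)\big)^{(\Delta+\sigma)/(\sigma-1)}.
\]
By \eqref{zstar} and \eqref{general}, the gap and the entropy rate remain bounded below, independently of the number of vertices, slightly beyond $z=1/(\sigma-1)$.

\section{Appendix: Proof of Lemma \ref{lem:real}}

By $\log(ab)\le ab-1$, the difference of the two sides of \eqref{real1} is
\[
\frac{(a-1)^2}a-(1-b)\big(a-1+\log(ab)\big)\ge\frac{(a-1)^2}a-(1-b)(a+ab-2)=\frac{(ab-1)^2}a\ge0.
\]

For \eqref{real2}, write $a=e^x$ and $b=e^{-y}$, and divide by $(a-1)(1-b)$. We must show that
\[
\frac x{1-e^{-y}}+\frac y{e^x-1}\ge2.
\]
This is clear if $x\ge2$. Let $s(x)=\frac12\coth\frac x2-\frac1x\ge0$. For $x\le2$ the Taylor series of $s$ is alternating with decreasing terms, so $s(x)\ge\frac x{12}-\frac{x^3}{720}\ge\frac x{16}$. Then
\[
\frac x{1-e^{-y}}+\frac y{e^x-1}-2=\frac{(x-y)^2}{xy}+\frac{x-y}2+xs(y)+ys(x)\ge-\frac{xy}{16}+ys(x)\ge0.
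\]

Finally, the bracket in \eqref{real3} is at most $3(a-1)(1-b)+(a-1)\log(1/b)$. The first term is controlled by \eqref{real2}. If $b\ge a^{-2}$, the second term is at most $2\ell(a)$. Otherwise $a-1\le b^{-1/2}-1\le(1-b)b^{-1/2}$, so it is at most $b^{-1/2}\ell(b)$. There is $b_0=b_0(E)>0$ such that $Eb^{-1/2}\ell(b)\le(1-b)^2/b$ for $b<b_0$. For $b\ge b_0$ we have $b^{-1/2}\ell(b)\le b_0^{-1/2}\ell(b)$. This proves \eqref{real3}. \qed

\end{document}
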